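\documentclass[aps,twocolumn,amsmath,letterpaper]{revtex4}
\usepackage{amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Multicritical Point Bounds for All Dual Pairs of\\
Series-Parallel Hierarchical-Lattice Ising Spin-Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multicritical points of the $\pm J$ Ising spin-glasses on two mutually
dual lattices have been conjectured to obey $H(p_1)+H(p_2)=1$, where $H$ is
the binary entropy. Numerical work on individual hierarchical lattices has
found this relation to be close but inexact. We prove that
$0.86<H(p_1)+H(p_2)<1.12$ for every dual pair of hierarchical lattices
renormalized by bond-moving and decimation, whatever the dimensionality,
size, or shape of the generating cluster. Known comparisons with percolation
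give the interval from 0.709 to 1.202, and no interval valid for all these
lattices can be narrower than 0.929 to 1.030. The proof rests on two sets of
pairs of quenched distributions that are invariant when a lattice and its
dual are renormalized together. It also shows that no concatenation of
quantum repetition codes tolerates independent bit and phase flips of
probability $13.01\%$, which is below the no-cloning value of $14.64\%$.

PACS numbers: 75.10.Nr, 64.60.Kw, 05.10.Cc, 03.67.Pp
\end{abstract}
\maketitle

\section{Introduction}

Duality locates the transitions of pure planar Ising models, but little is
known rigorously about how much of it survives frustration. From replicas,
gauge symmetry~\cite{Nishimori}, and duality~\cite{Nemoto,Maillard}, Takeda,
Sasamoto, and Nishimori~\cite{TSN} conjectured that the binary entropies of
the multicritical concentrations on two dual lattices add up to 1.
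Hinczewski and Berker~\cite{HB} tested this on three dual pairs of
hierarchical lattices and obtained 1.0172, 0.9829, and 0.9911. Ohzeki,
Nishimori, and Berker~\cite{ONB} found similar deviations on further
lattices and proposed a corrected formula, later carried over to regular
lattices~\cite{Ohzeki}. That formula is accurate, but it is heuristic and is
evaluated one lattice at a time. The conjecture is now widely used to
estimate thresholds of quantum codes~\cite{English,Lessing}.

These studies leave open how large the deviation can become on lattices that
have not been tested. Here we bound it for all series-parallel hierarchical
lattices at once. This class includes the six lattices of Ref.~\cite{HB} and
every Migdal-Kadanoff lattice. The argument is analytical and uses neither
replicas nor numerical renormalization. To our knowledge it gives the first
improvement, uniform over this class, of either of the two bounds that follow
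from percolation.

\section{The Conjecture and the Known Bounds}

We consider $-\beta{\cal H}=\sum_{\langle ij\rangle}J_{ij}s_is_j$ with
$s_i=\pm1$. The bonds are independent, and each equals $-J$ with probability
$p$ and $+J$ otherwise. We stay on the Nishimori line $e^{2J}=(1-p)/p$, with
$0<p<1/2$. As usual~\cite{LeDoussal,HB,ONB}, the multicritical point is taken
to be the point where this line leaves the ferromagnetic phase. Its
uniqueness is proved in Sec.~IV~B. For the multicritical concentrations
$p_1,p_2$ of a dual pair, the conjecture reads
\begin{equation}\label{conj}
H(p_1)+H(p_2)=1,
\end{equation}
with $H(p)=-p\log_2p-(1-p)\log_2(1-p)$.

For any bond strength we write
\begin{equation}
t=\tanh|J|,\qquad x=t^2,\qquad z=\sech J,
\end{equation}
so that $x+z^2=1$. For the unrenormalized bonds, $x=(1-2p)^2$ and
$z=2\sqrt{p(1-p)}$.

Two comparisons with bond percolation are known from information theory. Let
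$q_c$ be the percolation threshold. The information-percolation
inequality~\cite{Abbe,PW} excludes order when $x<q_c$. On series-parallel
lattices, the Bhattacharyya bound~\cite{RU} guarantees order when $1-z>q_c$.
Both are recovered in Eq.~\eqref{perc} below. The thresholds of dual lattices
add up to 1, so the multicritical values $z_1,z_2$ satisfy
\begin{equation}\label{old}
(1-z_2)^2\le z_1^2\le1-z_2^2 .
\end{equation}
This confines the left side of Eq.~\eqref{conj} between 0.709 and 1.202.

The closest precedent for our method is due to Renes, Dupuis, and
Renner~\cite{RDR}. For quantum polar codes, they observed that the averaged
inequality $z_1+z_2\le1$ is preserved under dual recursions.
Reference~\cite{RSH} sharpens this test for the polar recursion by applying
it after finitely many steps. The averages of $z$ and $z^2$ were followed
jointly, for a single distribution, in Ref.~\cite{WKP}. The Bhattacharyya
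bound has recently been extended to block decoding of all linear codes, where
it is sharp~\cite{HKMU}. Our improvement comes from the fact that a
series-parallel lattice and its dual cannot both saturate the same
percolation comparison.

\section{The Series-Parallel Hierarchical Lattices}

A series-parallel network has two root sites. It is either a single bond, or
two smaller such networks joined in series or in parallel. Its dual is
obtained by exchanging the series and parallel junctions throughout.

Let $G$ be such a network, with $N$ bonds. We assume that no single bond
joins the two roots and that no single bond separates them. These conditions
exclude the degenerate cases, and they pass to the dual $G^*$. The
hierarchical lattice~\cite{BO,KG} generated by $G$ is the sequence $G_n$, in
which $G_0$ is one bond and $G_{n+1}$ is $G$ with a copy of $G_n$ in place of
each bond. The dual lattice is generated by $G^*$. Nothing else is assumed
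about $G$. In particular, its branches may have unequal lengths and may be
nested to any depth.

\section{Exact Renormalization-Group Transformation on the Nishimori Line}

\subsection{Bond-moving and decimation}

A Nishimori distribution is a bond distribution with $P(-J)=e^{-2J}P(J)$.
Equivalently, a bond of given nonzero magnitude is positive with probability
$(1+t)/2$. We write $P[F]$ for the average of an even function $F(J)$, and
$\bar F=1-F$.

Parallel bonds combine by bond-moving, $J''=J+J'$. Series bonds combine by
decimation, $\tanh J''=\tanh J\tanh J'$. We denote the corresponding
convolutions of distributions by $P\oplus P'$ and $P\otimes P'$. Both
preserve the Nishimori property. Decimation gives $x''=xx'$. Bond-moving of
magnitudes $J,J'$ gives $|J\pm J'|$ with probabilities
$(1\pm tt')/2=zz'\cosh(J\pm J')/2$. Hence, for even $\psi$,
\begin{equation}\label{bm}
\begin{split}
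(P\oplus P')[z\psi]&=\iint dP\,dP'\;zz'\,A\psi(J,J'),\\
A\psi(J,J')&=\tfrac12[\psi(J+J')+\psi(J-J')].
\end{split}
\end{equation}
The choice $\psi=1$ gives $(P\oplus P')[z]=P[z]P'[z]$. The choice $\psi=z$
gives
\begin{equation}\label{z2}
(P\oplus P')[z^2]=\iint dP\,dP'\,\frac{z^2z'^2}{1-xx'}\ge P[z^2]P'[z^2].
\end{equation}

We shall use functions that interpolate between $z^2$ and $z$. For
$0\le c\le1$, define $y=y_c(J)\in(0,1]$ by either of the equivalent equations
\begin{equation}\label{ydef}
z^2=y(1-c+cy),\qquad x=\bar y\,(1+cy).
\end{equation}
Then $z^2=y_0\le y_c\le y_1=z$. The second equation says that
$x=X_c(\bar y)$, where $X_c(w)=w(1+c-cw)$ is increasing and concave on
$[0,1]$. Since
$X_c(\bar y\bar y')=\bar y\bar y'[1+c(y+y'-yy')]\le xx'$, decimation obeys
\begin{equation}\label{dec}
\bar y''\ge\bar y\,\bar y',\qquad\text{and so}\qquad y''\le y+y'.
\end{equation}

Let $P_n$ be the distribution of the effective bond between the roots of
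$G_n$. Let $r(q)$ be the probability that the roots of $G$ are connected when
each bond is present with probability $q$. We apply Eqs.~\eqref{bm},
\eqref{z2}, and \eqref{dec} with $c=1$ at each junction of $G$, and obtain
\begin{equation}\label{perc}
\begin{split}
P_{n+1}[x]&\le r(P_n[x])\le N^2P_n[x]^2,\\
P_{n+1}[z]&\le1-r(1-P_n[z])\le N^2P_n[z]^2.
\end{split}
\end{equation}
The last inequalities hold because every path and every cut of $G$ has at
least two bonds.

Put $M_n=P_n[x]$, so that $P_n[z]^2\le1-M_n\le P_n[z]$. The flow goes to the
ferromagnetic sink if $M_n\to1$, and to the paramagnetic sink if $M_n\to0$.
By Eq.~\eqref{perc}, the first happens as soon as some $P_n[z]<N^{-2}$, and
the second as soon as some $P_n[x]<N^{-2}$.

\subsection{Uniqueness of the multicritical point}

We show that there is a $p_m\in(0,1/2)$ with $M_n\to1$ for $p<p_m$ and
$M_n\to0$ for $p>p_m$. The tools are an analog of Russo's formula in
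percolation~\cite{Russo} and the Efron-Stein inequality~\cite{ES}. The latter
states that $\Var F\le\sum_i\E\Var_iF$ for a function of independent
variables, where $\Var_i$ is the variance over the $i$th variable alone.

Let $\tau$ be the thermal correlation of the two root spins of $G_n$. It is
the hyperbolic tangent of the effective bond, so its disorder averages are
$\E\tau=\E\tau^2=M_n$. Single out a bond $e$, of sign $\sigma$, and give it
its own Nishimori parameter $x_e=t_e^2$. In the system without $e$, let
$\alpha$ be the correlation of the roots, $\nu$ the correlation of the ends
of $e$, and $\chi$ the covariance of these two spin products. Then
\begin{equation}\label{mob}
\tau=\alpha+\frac{\sigma t_e\chi}{1+\sigma t_e\nu}.
\end{equation}

On the Nishimori line, a gauge-invariant quantity such as $\tau^2$ may be
averaged with weights proportional to the partition
function~\cite{Nishimori}. This gives $\sigma$ the conditional weight
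$(1+\sigma t_e\nu)/2$, so that
\[
M_n=\E\Big[\alpha^2+\frac{x_e\chi^2}{1-x_e\nu^2}\Big].
\]
With the actual probabilities $(1\pm t_e)/2$ of $\sigma$, Eq.~\eqref{mob}
gives $\Var_e\tau=x_e(1-x_e)\chi^2/(1-x_e\nu^2)^2$. Differentiating $M_n$ and
summing over $e$, we find
\begin{equation}\label{russo}
x(1-x)\frac{dM_n}{dx}=\sum_e\E\Var_e\tau .
\end{equation}
Thus $M_n$ is nonincreasing in $p$. Let $p_m$ be the supremum of the $p$ for
which $M_n\to1$. By Eq.~\eqref{perc}, $0<p_m<1/2$.

Now let $p>p_m$, so that $P_k[z]\ge N^{-2}$ for every $k$. Bond-moving
multiplies the averages of $z$, and decimation does not decrease them. A
series-parallel network of at most $N$ copies of $G_k$ therefore has an
average $z$ of at least $N^{-2N}$. Since $(1-t)/2\ge z^2/4$, its effective
bond is nonpositive with probability at least $\epsilon=N^{-4N}/4$. It is
nonnegative with probability at least $1/2$.

Divide $G_n$ into its $N^j$ blocks $B$, each a copy of $G_{n-j}$, and put
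$I_j=\sum_B\E\Var_B\tau$. Then $I_0=M_n(1-M_n)$, and $I_n$ is the right side
of Eq.~\eqref{russo}. For $j<n$, each block consists of one or more parallel
branches, and each branch consists of two networks of sub-blocks in series.
Let $\tau_1,\tau_2$ be the hyperbolic tangents of the effective bonds of
these two networks. With the bonds outside the branch fixed,
Eq.~\eqref{mob} shows that $\tau=F(\tau_1\tau_2)$ with $F$ monotone.

With independent copies $\tau_1',\tau_2'$, define
$D(s)=F(\tau_1s)-F(\tau_1's)$. The variance decomposition for two variables
reads
\begin{gather*}
\E\Var_1F+\E\Var_2F=\Var F+\Delta,\\
\Delta=\tfrac14\E[D(\tau_2)-D(\tau_2')]^2,
\end{gather*}
and $\E\Var_1F=\frac12\E D(\tau_2)^2$. Given $\tau_2$, we have
$\tau_2\tau_2'\le0$ with probability at least $\epsilon$. In that case
$D(\tau_2)D(\tau_2')\le0$, because $F$ is monotone. Hence
$\Delta\ge\frac\epsilon2\E\Var_1F$. The same holds with the index 2, so
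$\Delta\ge\frac\epsilon4\Var F$.

We use the Efron-Stein inequality to pass from blocks to branches, and again
to pass from the two parts of a branch to sub-blocks. The outcome is
$I_{j+1}\ge(1+\epsilon/4)I_j$. For all $p>p_m$, therefore,
\begin{equation}\label{sharp}
x(1-x)\frac{dM_n}{dx}\ge(1+\epsilon/4)^nM_n(1-M_n).
\end{equation}
Choose $p'$ between $p_m$ and $p$. There $M_n\le1-N^{-4}$ for all $n$.
Integrating Eq.~\eqref{sharp} between $p'$ and $p$ shows that
$\ln[M_n/(1-M_n)]\to-\infty$ at $p$, as claimed.

\section{Invariant Sets of the Dual Transformations}

We now follow a distribution $P$ on a network together with a distribution
$Q$ on its dual. Two of the functions \eqref{ydef} are needed:
\begin{equation}
\begin{split}
g&=y_{1/3}=\sqrt{1+3z^2}-1,\\
f&=y_{c_0},\qquad c_0=(3-\sqrt5)/2 .
\end{split}
\end{equation}
Note that $(1-c_0)^2=c_0$. Define two sets of pairs $(P,Q)$ of Nishimori
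distributions:
\begin{align}
{\cal L}:&\quad P[z]+Q[g]\le1,\quad P[g]+Q[z]\le1;\label{L}\\
{\cal U}:&\quad P[f]+Q[z^2]\ge1,\quad P[z^2]+Q[f]\ge1.\label{U}
\end{align}

\emph{If $(P,Q)$ and $(P',Q')$ belong to ${\cal L}$, then so do
$(P\oplus P',Q\otimes Q')$ and $(P\otimes P',Q\oplus Q')$. The same is true
of ${\cal U}$.}

The rest of this section proves this statement. Both sets are symmetric under
$P\leftrightarrow Q$, so it is enough to treat $(P\oplus P',Q\otimes Q')$.

\subsection{A wave equation for bond-moving}

Let $\psi$ be smooth and even, with $\psi(0)=1$, and let dots denote
derivatives. The difference $W(J,K)=A\psi(J,K)-\psi(J)\psi(K)$ satisfies
\[
(\partial_K^2-\partial_J^2)W=S(J,K)\equiv
\ddot\psi(J)\psi(K)-\psi(J)\ddot\psi(K),
\]
with $W=\partial_KW=0$ at $K=0$. By d'Alembert's formula,
\begin{equation}\label{wave}
W(J,K)=\frac12\int_0^Kd\eta\int_{J-K+\eta}^{J+K-\eta}d\xi\,S(\xi,\eta).
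\end{equation}
For $J\ge K\ge0$, the domain of integration has $\xi\ge\eta$ and
$0\le\eta\le K$. The sign of $W$ can thus be found from functions of one
variable. This use of the wave equation is borrowed from the theory of
generalized translations~\cite{Chebli}.

We apply it with $\phi=y_c/z$, for $0<c<1$. By Eq.~\eqref{ydef},
$\cosh J=(1-c\phi^2)/[(1-c)\phi]$. Thus $\phi$ is smooth and even, and
decreases from 1 to 0 as $|J|$ grows. Differentiation gives
\begin{equation}\label{ode}
\dot\phi^2=\phi^2-\frac{(1+c)^2\phi^4}{(1+c\phi^2)^2},\quad
\ddot\phi=\phi-\frac{2(1+c)^2\phi^3}{(1+c\phi^2)^3}.
\end{equation}

\subsection{Invariance of ${\cal L}$}

Take $c=1/3$, and define $u$ and $U$ by
\begin{equation}\label{split}
3g=2z+u,\qquad 3\bar z=2\bar g+U .
\end{equation}
Since $g\le z$, we have $u\le z$ and $U\le\bar g$. We write
$a_\pm=\max(\pm a,0)$.

\emph{Bond-moving.} We first prove that
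\begin{equation}\label{L1}
(P\oplus P')[u]\le P[u]_+\,P'[u]_+ .
\end{equation}
Here $u=z\psi$, with $\psi=3\phi-2$. This function decreases for $J\ge0$ and
has one positive zero, $J_0$. By Eq.~\eqref{ode},
\[
\rho\equiv-\ddot\psi-\tfrac32\psi
=3-\tfrac{15}2\phi+\frac{288\,\phi^3}{(3+\phi^2)^3},
\]
which vanishes at $J=0$. With $s=\phi^2$,
\[
\frac{d\rho}{d\phi}=-\frac32\,\frac{5(3+s)^4-576\,s(3-s)}{(3+s)^4}.
\]
The tangent at $s=2/3$ gives $(3+s)^4\ge\frac{1331}{27}(1+4s)>49(1+4s)$. The
numerator therefore exceeds $576s^2-748s+245$, which is positive because
$748^2<4\cdot576\cdot245$. Hence $\rho$ is nonnegative and increases with
$J\ge0$.

For $\xi\ge\eta$ and $0\le\eta\le J_0$, it follows that
\[
S(\xi,\eta)=\psi(\xi)\rho(\eta)-\psi(\eta)\rho(\xi)\le0 .
\]
By Eq.~\eqref{wave}, $A\psi(J,J')\le\psi(J)\psi(J')$ whenever one of the two
magnitudes is at most $J_0$. If both exceed $J_0$, then
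\[
A\psi(J,J')\le\tfrac12[\psi(2J_0)+1]=A\psi(J_0,J_0)\le0 .
\]
In all cases, $A\psi(J,J')\le\psi(J)\psi(J')-\psi_-(J)\psi_-(J')$.
Equation~\eqref{bm} now gives
\[
(P\oplus P')[u]\le P[u]P'[u]-P[u_-]P'[u_-].
\]
If $P[u]$ and $P'[u]$ are both negative, the right side is nonpositive,
because $P[u_-]\ge-P[u]$ and $P'[u_-]\ge-P'[u]$. In the other cases
Eq.~\eqref{L1} is immediate.

\emph{Decimation.} From $(1+g)^2=1+3z^2$,
\[
U=1-3z+2g=\frac{\bar z^{\,2}}{1+z+\frac23g}\ge0 .
\]
We apply Eq.~\eqref{dec} with $c=1$ and with $c=1/3$. After decimation, the
numerator is at least the product of the two numerators, and the denominator
is at most the product of the two denominators. Thus
\begin{equation}\label{L2}
\begin{split}
(Q\otimes Q')[U]&\ge Q[U]\,Q'[U],\\
(Q\otimes Q')[\bar g]&\ge Q[\bar g]\,Q'[\bar g].
\end{split}
\end{equation}

\emph{Combination.} Put $Z=P[z]$, $v=P[u]_+$, $Y=Q[\bar g]$, and $V=Q[U]$, and
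similarly with primes. Then $0\le v\le Z$ and $0\le V\le Y$. The conditions
\eqref{L} say that $Z\le Y$ and $2Z+P[u]\le2Y+V$. Since $V\ge0$, they imply
$2Z+v\le2Y+V$. Therefore
\begin{align*}
2ZZ'+vv'&=2Z(Z'-v')+(2Z+v)v'\\
&\le2YZ'+Vv'\\
&=2(Y-V)Z'+V(2Z'+v')\\
&\le2YY'+VV'.
\end{align*}
By Eqs.~\eqref{split}--\eqref{L2}, the first expression is at least
$3(P\oplus P')[g]$, and the last is at most $3(Q\otimes Q')[\bar z]$. This is
the second condition of Eq.~\eqref{L} for the new pair. The first condition
is $(P\oplus P')[z]=ZZ'\le YY'\le(Q\otimes Q')[\bar g]$.

\subsection{Invariance of ${\cal U}$}

Take $c=c_0$, and define
\[
\delta=f-z^2=x-\bar f=cf\bar f,\qquad \Gamma=(1-c^2)/c^2 .
\]

\emph{Bond-moving.} Since $c<1/2$, the function $s/(1+cs)^3$ increases on
$[0,1]$. By Eq.~\eqref{ode}, $\ddot\phi/\phi$ then increases with $J\ge0$.
For $\psi=\phi$ we get $S\ge0$ in Eq.~\eqref{wave}, and hence
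\begin{equation}\label{U1}
(P\oplus P')[f]\ge P[f]\,P'[f].
\end{equation}

Next, Eq.~\eqref{ydef} gives $xz^2=f\bar fT$, where
\[
T=(1+cf)(1-c+cf)=1-c+cf+cz^2 .
\]
Thus $T\ge1-c+2cz^2$. Both 1 and $z^2+z'^2$ are at least $1-xx'$, so
\begin{align*}
TT'&\ge(1-c)^2+2c(1-c)(z^2+z'^2)\\
&\ge(1-c^2)(1-xx').
\end{align*}
The integrand of Eq.~\eqref{z2} equals
$z^2z'^2+f\bar ff'\bar f'\,TT'/(1-xx')$. Consequently
\begin{equation}\label{U2}
(P\oplus P')[z^2]\ge P[z^2]P'[z^2]+\Gamma P[\delta]P'[\delta].
\end{equation}

\emph{Decimation.} Here the opposite inequality holds, with the same
constant:
\begin{equation}\label{U3}
\bar f''\le w\equiv\bar f\bar f'+\Gamma\delta\delta'
=\bar f\bar f'[1+(1-c^2)ff'].
\end{equation}
This is trivial if $w\ge1$. Otherwise it is equivalent to $X_c(w)\ge xx'$.
Expanding, we find
\begin{multline*}
X_c(w)-xx'=f\bar ff'\bar f'\\
\times\big\{(1-c^2)[1+c(1-w)-c\bar f\bar f']-c(1+c)\big\}.
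\end{multline*}
The quantity in braces is at least $(1+c)[(1-c)^2-c]=0$, which proves
Eq.~\eqref{U3}. In addition, $\bar f$ is a convex function of $x$ that
vanishes at $x=0$, so that
\begin{equation}\label{U4}
\bar f''\le\bar f\,x',\qquad\bar f''\le\bar f'x .
\end{equation}

\emph{Combination.} For $0\le a\le h$ and $0\le a'\le h'$, let
\[
\Psi=\min\{aa'+\Gamma(h-a)(h'-a'),\ ah',\ a'h\}.
\]
This is clearly nondecreasing in $h$ and $h'$. It is also nondecreasing in
$a$. Indeed, if $a'\ge\Gamma(h'-a')$, all three entries are. Otherwise the
first entry is never below the third, and can be dropped. By symmetry, $\Psi$
is nondecreasing in $a'$.

Let $\Psi_Q$ be the value of $\Psi$ at $(a,h)=(Q[\bar f],Q[x])$, and $\Psi_P$
its value at $(a,h)=(P[z^2],P[f])$, with the corresponding primed arguments.
In both cases $h-a$ is the average of $\delta$. The conditions \eqref{U} say
that each argument of $\Psi_Q$ is at most the corresponding argument of
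$\Psi_P$. Raising first $h,h'$ and then $a,a'$, and using
Eqs.~\eqref{U2}--\eqref{U4}, we obtain
\[
(Q\otimes Q')[\bar f]\le\Psi_Q\le\Psi_P\le(P\oplus P')[z^2].
\]
This is the second condition of Eq.~\eqref{U} for the new pair. The first
follows from Eq.~\eqref{U1}, since
$(Q\otimes Q')[x]=Q[x]Q'[x]\le P[f]P'[f]$. This completes the proof of
invariance.

\section{Results}

\emph{For every dual pair of the hierarchical lattices of Sec.~III, labeled
so that $p_1\ge p_2$, the multicritical values $z_i=2\sqrt{p_i(1-p_i)}$ obey}
\begin{equation}\label{main}
(1-z_2)\big(1-\tfrac13z_2\big)\le z_1^2\le(1-z_2^2)(1-c_0z_2^2),
\end{equation}
\emph{where $c_0=(3-\sqrt5)/2$. In consequence,}
\begin{equation}\label{ent}
0.86<H(p_1)+H(p_2)<1.12 .
\end{equation}

Both sides of Eq.~\eqref{main} are strictly stronger than those of
Eq.~\eqref{old} for all $0<z_2<1$. They imply $p_1>0.093$ and $p_2<0.1301$,
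whereas Eq.~\eqref{old} gives only $p_1>0.0669$ and $p_2<0.1465$.
Table~\ref{tab} compares the bounds with the numerical data of
Ref.~\cite{HB}.

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{lower bound} & & \multicolumn{2}{c|}{upper bound}\\
$p_1$ & $p_2$ & \eqref{old} & \eqref{main} & $z_1^2$ & \eqref{main} &
\eqref{old}\\
\hline\hline
0.1735 & 0.06620 & 0.253 & 0.419 & 0.574 & 0.682 & 0.753\\
0.1851 & 0.05128 & 0.312 & 0.477 & 0.603 & 0.746 & 0.805\\
0.2473 & 0.02796 & 0.449 & 0.597 & 0.745 & 0.854 & 0.891\\
\hline
\end{tabular}
\caption{The multicritical points reported in Ref.~\cite{HB}, with the bounds
on $z_1^2$ given by Eqs.~\eqref{old} and \eqref{main}.}\label{tab}
\end{table}

\subsection{The multicritical points}

Let $P_n$ and $Q_n$ be the renormalized distributions on the two lattices. By
Sec.~V, applied at each junction, a pair that starts in ${\cal L}$ stays in
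${\cal L}$. The two flows then cannot both reach the paramagnetic sink, where
the sums in Eq.~\eqref{L} tend to 2. Likewise, two flows that start in
${\cal U}$ cannot both reach the ferromagnetic sink, where the sums in
Eq.~\eqref{U} tend to 0.

Let $g_i$ and $f_i$ be the values of $g$ and $f$ at $z_i$. Suppose that both
$z_1+g_2<1$ and $g_1+z_2<1$. A small increase of both concentrations would
then give two paramagnetic flows starting in ${\cal L}$, by Sec.~IV~B. Hence
one of the two sums is at least 1, and in particular $z_1+z_2\ge1$. Now
\[
g_1-g_2=(z_1-z_2)\,\frac{3(z_1+z_2)}{2+g_1+g_2}\ge z_1-z_2,
\]
because $g_i\le z_i$. The larger of the two sums is therefore $g_1+z_2$, and
\begin{equation}\label{low}
g_1+z_2\ge1 .
\end{equation}
By Eq.~\eqref{ydef}, this is the left inequality of Eq.~\eqref{main}.

In the same way, a small decrease of both concentrations shows that
$f_1+z_2^2\le1$ or $f_2+z_1^2\le1$. By Eq.~\eqref{ydef}, these alternatives
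read
\[
z_1^2+z_2^2\le1-c_0z_i^2(1-z_i^2),
\]
with $i=2$ and $i=1$ respectively. Either one gives
$z_2^2\le z_1^2\le1-z_2^2$, and thus
$z_2^2(1-z_2^2)\le z_1^2(1-z_1^2)$. The case $i=2$ therefore always holds:
\begin{equation}\label{up}
f_1+z_2^2\le1 .
\end{equation}
This is the right inequality of Eq.~\eqref{main}.

\subsection{The entropy sum}

In powers of $x=(1-2p)^2$, we have $H=1-\sum_{k\ge1}h_kx^k$ and
$\bar y_c=\sum_{k\ge1}e_kx^k$, where
\begin{gather*}
h_k=\frac1{2k(2k-1)\ln2},\qquad e_1=\frac1{1+c},\\
\frac{e_{k+1}}{e_k}=\frac{4c}{(1+c)^2}\,\frac{2k-1}{2k+2}.
\end{gather*}
The factor $4c/(1+c)^2$ is $3/4$ for $g$ and $4/5$ for $f$. In both cases
$e_k/h_k$ is nonincreasing for $k\ge2$.

For the lower bound, note that $dH/dz=J/(\ln2\,\sinh J)$, so that $H$ is
convex in $z$. Its tangent at $p=1/32$ gives $H\ge0.919z-0.1194$. By
Eq.~\eqref{low}, the entropy sum is at least $\Phi(x_1)-0.1194$, where
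$\Phi=H+0.919\,\bar g$. The coefficients of $x^k$ in $\Phi$ are negative for
$k\ge4$, and the first three give
\[
d\Phi/dx\le-0.032+0.019x+0.002x^2<0 .
\]
Since $z_1\ge z_2$, Eq.~\eqref{low} also gives $g_1+z_1\ge1$. This means
$z_1\ge z_*=(\sqrt{10}-2)/2$. At $z_*$ we have $\bar g=z_*>0.5811$ and
$p>0.093$, so that $H>0.4464$. The entropy sum therefore exceeds
$0.4464+0.5340-0.1194>0.86$.

For the upper bound, $H$ is concave in $z^2=1-x$. Its tangent at $p=1/10$
gives $H\le0.1124+0.991z^2$. By Eq.~\eqref{up}, the entropy sum is at most
$0.1124+\tilde\Phi(x_1)$, where $\tilde\Phi=H+0.991\bar f$. The coefficients
of $x^k$ in $\tilde\Phi$ are negative for $k\ge6$. Those for $k=4$ and $k=5$
are positive and add up to less than 0.003. Hence
\[
\tilde\Phi\le1-0.004x+0.0232x^2+0.0093x^3+0.003x^4 .
\]
This convex polynomial is below 1.007 on $[0,0.55]$, so the sum is below 1.12
when $x_1\le0.55$. If $x_1>0.55$, then $p_2\le p_1<0.13$, and the sum is below
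$2H(0.13)<1.115$. This proves Eq.~\eqref{ent}.

\subsection{Room for improvement}

The elementary estimates of Sec.~IV~A limit how far Eq.~\eqref{ent} can be
narrowed. Fix $0<\kappa<1$, and let $G$ be the Migdal-Kadanoff cluster with
$m=\lceil\kappa^{-b}\rceil$ parallel branches of $b$ bonds each. Let
$b\to\infty$.

On $G$ we have $P_{n+1}[x]\le mP_n[x]^b$, so a fixed $x<\kappa$ is
paramagnetic for large $b$. For $x>\kappa$, the inequality $z\le1-x/2$ gives
$P_1[z]\le\exp[-(x/\kappa)^b/2]$. This is eventually below $N^{-2}$, and the
flow is then ferromagnetic.

On $G^*$ we have $Q_{n+1}[z]\le mQ_n[z]^b$, so a fixed $z<\kappa$ is
ferromagnetic for large $b$. By Eq.~\eqref{bm}, the average of $z^2$ for $b$
parallel bonds is $z^b\,\E\sech(J\sum_i\sigma_i)$, with independent fair
signs $\sigma_i$. By $\sech s\ge e^{-|s|}$ and Jensen's inequality, it is at
least $z^be^{-J\sqrt b}$. For $z>\kappa$, it follows that
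$Q_1[x]\le\exp[-(z/\kappa)^be^{-J\sqrt b}]$. This is eventually below
$N^{-2}$, and the flow is then paramagnetic.

The two multicritical points thus tend to $x=\kappa$ and $z=\kappa$
respectively. The entropy sum tends to a value below 0.929 for $\kappa=1/4$,
and to a value above 1.030 for $\kappa=9/10$. The best constants in
Eq.~\eqref{ent} therefore lie in $[0.86,0.929]$ and $[1.030,1.12]$. We have
not determined them.

\subsection{Other disorder and quantum codes}

Section~V uses neither the $\pm J$ form of the disorder nor the repetition of
a single cluster. The restrictions on the two flows thus also hold for
Gaussian or diluted Nishimori disorder, and for clusters that change from one
level to the next.

One consequence concerns quantum codes. Any concatenation of bit-flip and
phase-flip repetition codes corresponds to a series-parallel network. Let
each qubit suffer independent bit and phase flips, each with probability $p$.
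Given the syndrome, the log-likelihood ratios of the two logical errors are
twice the effective bonds of the network and of its dual. Call their
distributions $P$ and $Q$. For $0.1301\le p\le1/2$, the initial pair lies in
${\cal U}$, and hence so does $(P,Q)$. The optimal failure probabilities are
at least $P[z^2]/4$ and $Q[z^2]/4$. Since $f\le z^2/(1-c_0)$, they add up to
at least $(1-c_0)/4>0.15$.

A random outer code cannot repair this. The coherent information of the
maximally mixed code state is $1-P[H]-Q[H]$, with $H$ evaluated at
$(1-t)/2$~\cite{DSS}. Consider the $2^n$ sequences of $n$ further
self-convolutions, each $\oplus$ or $\otimes$. By Ar{\i}kan's polarization
theorem~\cite{Arikan}, the fraction of them that bring $P[z]$ below any fixed
small number tends to $1-P[H]$. The same holds for $Q$, with the dual
sequences. If the coherent information were positive, some sequence would
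make both $P[z]$ and $Q[z]$ small, by the counting argument of
Ref.~\cite{RSH}. This contradicts Eq.~\eqref{U}. Concatenated repetition
codes are a standard means of raising the thresholds of Pauli
channels~\cite{DSS,Fern,Agarwal}. For this channel, no such code has positive
coherent information at $13.01\%$, whereas the no-cloning
bound~\cite{Cerf} is $14.64\%$.

In summary, the approximate validity of the conjecture, observed in
Ref.~\cite{HB} on three pairs of lattices, holds within fixed limits on all
series-parallel pairs. Our proof does not cover clusters such as the
Wheatstone bridge, or the square lattice. Whether Eq.~\eqref{main} holds for
all planar dual pairs remains open.

\end{document}
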